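\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Rigidity of frameworks on cylinders]{Rigidity of frameworks on cylinders: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 52C25, 05B35, 05C10\\
Key words and phrases: bar-joint framework, cylinder, Henneberg move, sparse multigraph}

\begin{abstract}
A theorem of Nixon, Owen and Power identifies the graphs whose typical frameworks on a circular cylinder are minimally rigid: apart from $K_2$ and $K_3$, they are the simple $(2,2)$-tight graphs. A short self-contained proof is given, which applies equally to concentric cylinders of arbitrary radii. Double edges are admitted in the induction and are interpreted as forcing equal velocities at their ends. The only reduction then needed is at a vertex of degree at most three, and the geometry comes down to a $3\times 3$ determinant.
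\end{abstract}

\maketitle

\section{Introduction}

A bar-joint framework $(G,p)$ consists of a finite simple graph $G=(V,E)$ and a point $p_i$ for each vertex $i$. It is \emph{rigid} if every small continuous motion of the points which preserves the lengths of the edges preserves all their mutual distances. It is \emph{minimally rigid} if, in addition, no edge can be spared. For the plane the basic result is due to Pollaczek-Geiringer \cite{PG} and Laman \cite{Lam}.

\begin{thm}
A generic framework $(G,p)$ in $\bR^2$ with $|V|\geq2$ is minimally rigid if and only if $|E|=2|V|-3$ and every set of $k\geq 2$ vertices spans at most $2k-3$ edges.
\end{thm}

Such graphs are called \emph{Laman graphs}. Nixon, Owen and Power \cite{NOP} considered frameworks whose points move on a surface, with distances measured in $\bR^3$. Their main result \cite[Theorem 5.4]{NOP} is the counterpart of Laman's theorem for the circular cylinder, in which the count $2k-3$ becomes $2k-2$. We prove it, together with its extension to concentric cylinders, as Theorem \ref{t:main}.

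The familiar obstacle to an inductive proof is a vertex of degree $3$ lying in a copy of $K_4$. An inverse Henneberg move at such a vertex creates a double edge, and two bars with the same ends are dependent. In \cite{NOP} this is overcome by contracting tight subgraphs, while the Henneberg 2 move is treated through continuous motions of hinges. The later proofs in \cite{NOP2} supplement the two Henneberg moves with a vertex-to-$K_4$ move and either a vertex-to-$4$-cycle move or, following Nixon and Owen \cite{NO}, vertex splitting. Each of these routes requires a construction theorem for simple tight graphs and a proof that every move in it preserves rigidity.

Here we let the double edge appear, and declare that it forces its ends to have the same angular velocity and the same vertical velocity. Adding an edge $ab$, whether it is a first or a second copy, can only remove flexes whose velocities at $a$ and $b$ differ. Lemma \ref{l:three} shows that a suitably placed vertex of degree $3$ removes any given flex of this kind. The induction therefore closes with no contraction, vertex splitting or limiting argument, and even the rigidity of $K_4$ needs no separate verification.

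There are precedents for both ingredients. The closest for the first is the work of Nixon and Power \cite{NP}, where two points of a cylinder may be joined by both a Euclidean and a geodesic bar. Generically such a pair acts as our double edge does, although the induction in \cite{NP} still uses vertex splitting and graph extension. Constraints which do not come from actual bars also occur in Whiteley's $k$-frames \cite{Whi} and in Tay's proof of Laman's theorem \cite{Tay2}. As for the second, Cruickshank \cite{Cru} studies Henneberg moves in $\bR^3$ by asking which velocities extend to a variable new vertex, and polynomial identities in the position of that vertex are used in \cite[Section 6]{NOP2} and by Heaton and Winter \cite{HW}.

Section \ref{s:graph} contains the one counting lemma that we need and Section \ref{s:frame} gives the definitions. The substance of the proof is in Section \ref{s:henn}, and the theorem is deduced in Section \ref{s:char}. For completeness we end with the companion result of \cite{NOP} for spheres and planes, which plays no part in the cylinder case.

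\section{Graph Theory}\label{s:graph}

Graphs are simple, while multigraphs may have parallel edges but no loops. For a set $X$ of vertices let $e(X)$ be the number of edges with both ends in $X$, and put $f(X)=2|X|-e(X)$. A multigraph is \emph{$(2,2)$-sparse} if $f(X)\geq2$ for every nonempty $X$, and \emph{$(2,2)$-tight} if also $f(V)=2$. A $(2,2)$-sparse multigraph has only single and double edges. Since $|E|<2|V|$, it has a vertex of degree at most $3$.

The following lemma is standard (see Tay \cite{Tay}). The new edge $ab$ is allowed to be parallel to an existing one.

\begin{lem}\label{l:count}
A vertex $v$ of degree $3$ in a $(2,2)$-sparse multigraph $G$ has distinct neighbours $a,b$ such that $G-v+ab$ is $(2,2)$-sparse.
\end{lem}

\begin{proof}
Suppose not, and let the edges at $v$ end at $a,b,c$, which need not be distinct. There is a set $X\subseteq V\setminus\{v\}$ containing $a$ and $b$ with $f(X)=2$: take $\{a\}$ if $a=b$, and otherwise take a set on which $G-v+ab$ violates sparsity. Likewise there is such a set $Y$ containing $a$ and $c$. Since $e(X\cup Y)+e(X\cap Y)\geq e(X)+e(Y)$ and $a\in X\cap Y$,
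\[
f(X\cup Y)\leq f(X)+f(Y)-f(X\cap Y)\leq 2.
\]
Adding $v$ and its three edges gives $f(X\cup Y\cup\{v\})\leq1$, a contradiction.
\end{proof}

\section{Frameworks on Surfaces}\label{s:frame}

\subsection{Continuous Rigidity}
Let $\M=\M_1\cup\dots\cup\M_N$ be a union of concentric circular cylinders, of concentric spheres, or of parallel planes. Fix a set $V$ of $n$ vertices and any map $\pi:V\to\{1,\dots,N\}$. A \emph{framework on $\M$} is a pair $(G,p)$, where $G=(V,E)$ and $p$ belongs to
\[
P=\prod_{i\in V}\M_{\pi(i)},
\]
a connected analytic manifold of dimension $2n$. The \emph{edge function} $F_G:P\to\bR^E$ is given by $F_G(p)=(|p_i-p_j|^2)_{ij\in E}$. Let $K$ be the complete graph on $V$. The framework $(G,p)$ is \emph{rigid} if, along each continuous path in $P$ which starts at $p$ and keeps $F_G$ constant, $F_K$ is constant on some initial interval. It is \emph{minimally rigid} if it is rigid and no $(G-e,p)$, $e\in E$, is rigid.

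Write $r(G)$ for the maximum rank of the derivative $DF_G$ on $P$, and call $p$ \emph{regular} for $G$ if the maximum is attained at $p$. A framework $(G,p)$ is \emph{completely regular} if $p$ is regular for every graph on $V$ (see also Remark \ref{r:conv}). A nonzero analytic function on $P$ is nonzero on a dense open set. Applying this to minors, we see that the completely regular $p$ form a dense open subset of $P$.

The passage from motions to ranks is the usual argument of Asimow and Roth \cite{AR}.

\begin{prop}\label{p:rank}
If $p$ is regular for $K$ and for the spanning subgraphs of $G$, then $(G,p)$ is minimally rigid if and only if
\begin{equation}\label{e:rank}
|E|=r(G)=r(K).
\end{equation}
\end{prop}

\begin{proof}
By the constant rank theorem, the level sets of $F_K$ and $F_G$ through $p$ are, near $p$, manifolds of dimensions $2n-r(K)$ and $2n-r(G)$. The first is contained in the second. If $r(G)=r(K)$ they coincide near $p$, and $(G,p)$ is rigid. Otherwise the second contains a smooth path from $p$ whose initial velocity is outside $\ker DF_K(p)$, and $(G,p)$ is not rigid. The same applies to each $G-e$. So minimal rigidity means that $r(G)=r(K)$ and that deleting any row of $DF_G(p)$ lowers its rank, which is \eqref{e:rank}.
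\end{proof}

\subsection{Infinitesimal Rigidity}
From now until Section \ref{s:sphere}, $\M$ is a union of cylinders about the $z$-axis. Write
\[
p_i=(x_i,y_i,z_i)=(\rho_i\cos\theta_i,\ \rho_i\sin\theta_i,\ z_i),
\]
where the radius $\rho_i>0$ is prescribed by $\pi$. Then
\[
|p_i-p_j|^2=\rho_i^2+\rho_j^2-2\rho_i\rho_j\cos(\theta_i-\theta_j)+(z_i-z_j)^2 .
\]
If each $(\theta_i,z_i)$ moves with velocity $u_i=(\alpha_i,\beta_i)\in\bR^2$, this expression has derivative $2\,d_{ij}\cdot(u_i-u_j)$, where
\[
d_{ij}=\bigl(\rho_i\rho_j\sin(\theta_i-\theta_j),\ z_i-z_j\bigr).
\]

\begin{defn}
Let $G$ be a multigraph whose edges are single or double. The \emph{rigidity matrix} $R(G,p)$ is the $|E|\times2|V|$ matrix of the linear system
\begin{align*}
d_{ij}\cdot(u_i-u_j)&=0 &&\text{for each single edge $ij$ (one row),}\\
u_i-u_j&=0 &&\text{for each double edge $ij$ (two rows).}
\end{align*}
A solution $u$ is a \emph{flex} of $(G,p)$. We call $(G,p)$ \emph{independent} if the rows are linearly independent, and we call $G$ \emph{independent} if this holds for some $p\in P$.
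\end{defn}

If $G$ is independent then, by analyticity again, $(G,p)$ is independent for a dense open set of $p$. For a simple graph $R(G,p)=\frac12DF_G(p)$, so independence means that $r(G)=|E|$.

Say that points $p_i$ are in \emph{general position} if $\sin(\theta_i-\theta_j)\neq0$ for $i\neq j$ and no three of the projections $(x_i,y_i)$ are collinear. This too is a dense open condition.

\section{Henneberg Moves on Cylinders}\label{s:henn}

The first lemma is where the curvature of the cylinder is used.

\begin{lem}\label{l:three}
Let $p_1,p_2,p_3$ be in general position, let $u_1,u_2,u_3\in\bR^2$ be not all equal, and let $\rho_0>0$. Then there is a point $p_0$ on the cylinder of radius $\rho_0$ such that the $3\times3$ matrix with rows $(d_{0i},\ d_{0i}\cdot u_i)$, $i=1,2,3$, is nonsingular.
\end{lem}

\begin{proof}
Give $p_0$ the coordinates $(\theta,z)$ and put $s_i=\rho_0\rho_i\sin(\theta-\theta_i)$. Write $[a_i,b_i,c_i]$ for the $3\times3$ determinant with $i$th row $(a_i,b_i,c_i)$. Suppose that
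\[
\Delta=[\,s_i,\ z-z_i,\ s_i\alpha_i+(z-z_i)\beta_i\,]
\]
vanishes for all $\theta$ and $z$.

The coefficient of $z^2$ in $\Delta$ is $[s_i,1,\beta_i]$. We have $s_i=\rho_0x_i$ at $\theta=\pi/2$ and $s_i=-\rho_0y_i$ at $\theta=0$. Thus the linear form $w\mapsto[w_i,1,\beta_i]$ vanishes at $(x_1,x_2,x_3)$ and $(y_1,y_2,y_3)$, as well as at $(1,1,1)$. By general position these vectors are a basis of $\bR^3$. So the form is zero, which means that $\beta_1=\beta_2=\beta_3$.

Subtracting $\beta_1$ times the second column from the third, we now have $\Delta=[s_i,\,z-z_i,\,s_i\alpha_i]$, in which the coefficient of $z$ is $[s_i,1,s_i\alpha_i]$. At $\theta=\theta_1$ we have $s_1=0$ and $s_2s_3\neq0$, and this coefficient equals $s_2s_3(\alpha_2-\alpha_3)$. Hence $\alpha_2=\alpha_3$. Similarly $\theta=\theta_2$ gives $\alpha_1=\alpha_3$. So $u_1=u_2=u_3$, a contradiction.
\end{proof}

\begin{prop}\label{p:indep}
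Every $(2,2)$-sparse multigraph $G$ is independent, whatever radii are prescribed for its vertices.
\end{prop}

\begin{proof}
We use induction on $|V|$, the case of one vertex being trivial. Choose a vertex $v$ of degree $k\leq3$ and put $H=G-v$. If $k=3$, choose $a,b$ as in Lemma \ref{l:count}. By induction there is a placement $p$ of $V\setminus\{v\}$ in general position for which $(H,p)$ is independent and, if $k=3$, so is $(H+ab,p)$. It remains to choose $p_v$. Listing the edges at $v$ and the columns of $v$ first, we have
\[
R(G,(p_v,p))=\begin{bmatrix}A&-B\\0&R(H,p)\end{bmatrix},
\]
where $A$ is a $k\times2$ matrix. For a velocity vector $u$ on $V\setminus\{v\}$, a single edge $vi$ contributes the row $(d_{vi},\ d_{vi}\cdot u_i)$ to the matrix $[A\ \ Bu]$, and a double edge $vi$ contributes the two rows $[I_2\ \ u_i]$.

Suppose that $k\leq2$. It suffices to make the rows of $A$ independent. This is automatic if $v$ is isolated or lies on a double edge. Otherwise take a neighbour $i$ and set $(\theta_v,z_v)=(\theta_i,z_i+1)$. Then $d_{vi}=(0,1)$, and if there is a second neighbour $j$ then the first coordinate of $d_{vj}$ is nonzero.

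Suppose that $k=3$. The rank of $R(H+ab,p)$ exceeds that of $R(H,p)$, so some flex $u$ of $(H,p)$ is not a flex of $(H+ab,p)$. Equal velocities at $a$ and $b$ would satisfy the constraint of either a single or a double edge $ab$, and therefore
\[
u_a\neq u_b .
\]
We can now choose $p_v$ so that $[A\ \ Bu]$ is nonsingular. If $v$ has three distinct neighbours, this is Lemma \ref{l:three}. If not, we may assume that $va$ is double and $vb$ is single, and then
\[
\det[A\ \ Bu]=\det\begin{bmatrix}I_2&u_a\\ d_{vb}&d_{vb}\cdot u_b\end{bmatrix}=d_{vb}\cdot(u_b-u_a).
\]
As $p_v$ varies, $d_{vb}$ takes both of the values $(0,1)$ and $(\rho_v\rho_b,0)$, and at least one of them makes this nonzero.

Finally, let $(\lambda,\mu)$ be a dependence among the rows of $R(G,(p_v,p))$. Then $\lambda A=0$ and $\lambda Bu=\mu R(H,p)u=0$, so $\lambda=0$. The independence of $(H,p)$ then gives $\mu=0$.
\end{proof}

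\section{Combinatorial Characterisations}\label{s:char}

\subsection{Cylinders}
We can now deduce the theorem of Nixon, Owen and Power.

\begin{thm}\label{t:main}
Let $\M$ be a circular cylinder or a union of concentric circular cylinders, and let $G$ be a simple graph whose vertices are assigned to the cylinders in any way. The following are equivalent.
\begin{enumerate}
\item[(i)] Some completely regular framework $(G,p)$ on $\M$ is minimally rigid.
\item[(ii)] Every completely regular framework $(G,p)$ on $\M$ is minimally rigid.
\item[(iii)] $G$ is $(2,2)$-tight, or $G$ is $K_2$ or $K_3$.
\end{enumerate}
\end{thm}

\begin{proof}
Completely regular frameworks exist, so by Proposition \ref{p:rank} each of (i) and (ii) is equivalent to \eqref{e:rank}.

The rows of $R(G,p)$ for the edges within a nonempty set $X$ involve only $2|X|$ columns, and they annihilate the two-dimensional space of velocities which are constant on $X$. So they have rank at most $2|X|-2$. With Proposition \ref{p:indep}, this shows that a graph is independent if and only if it is $(2,2)$-sparse.

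If $n\geq4$ then $K$ has a spanning $(2,2)$-tight subgraph, namely $K_4$ with each further vertex joined to two of its vertices. Hence $r(K)=2n-2$, and \eqref{e:rank} says that $G$ is $(2,2)$-tight. If $n\leq3$ then $K$ is itself $(2,2)$-sparse, and \eqref{e:rank} says that $G=K$. This agrees with (iii), since $K_1$ is the only simple $(2,2)$-tight graph with at most three vertices.
\end{proof}

\begin{rem}\label{r:conv}
We compare the statement and conventions with those of \cite{NOP}.

(a) The graphs $K_2$ and $K_3$ are rigid because they are complete. This is noted in \cite[Section 3]{NOP}, and they are listed as exceptions when the theorem is restated in \cite{NOP2}.

(b) In \cite{NOP} regularity means that the edge function, augmented by the $n$ equations of the cylinders, has locally maximal rank in $\bR^{3n}$. For a graph $H$ this rank at $q$ is $n$ plus the rank of $R(H,q)$, computed for the concentric cylinders through the points $q_i$. By the proof above, $r(H)$ is the largest number of edges in a $(2,2)$-sparse subgraph of $H$, whatever the radii. As it is attained on a dense set, the two notions of regularity agree.

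(c) By Proposition \ref{p:rank}, the theorem is unchanged if complete regularity is required only for $K$ and the subgraphs of $G$. Regularity for $K$, which enters \cite{NOP} through the definition of the ambient degrees of freedom, cannot be dropped. For example, take a typical triangle and duplicate one vertex, with its two edges, at the same point. The resulting framework for $K_4-e$ is independent, and it is rigid because the duplicate must follow the original.
\end{rem}

\subsection{Spheres and Planes}\label{s:sphere}
The remaining case treated in \cite{NOP} reduces to a single plane by a classical projection; see Saliola and Whiteley \cite{SW}. One could then quote Laman's theorem, but we include a direct argument. It rests on the known fact that, generically, a stress of a framework is also a stress for each of its flexes; compare Connelly \cite{Con} and \cite[Remark 6.2]{PPW}.

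\begin{thm}
Let $\M$ be a union of parallel planes or of concentric spheres, and let $n\geq2$. A completely regular framework $(G,p)$ on $\M$ is minimally rigid if and only if $G$ is a Laman graph.
\end{thm}

\begin{proof}
For parallel planes, $F_G$ differs by a constant from the edge function of the projection to one plane. For spheres centred at the origin, a dense set of $p$ can be written as $p_i=t_i(w_i,1)$, with $t_i\neq0$ and $w_i\in\bR^2$ arbitrary. The tangent vectors at $p_i$ are $u_i=t_i(m_i,-m_i\cdot w_i)$, with $m_i\in\bR^2$, and
\[
(p_i-p_j)\cdot(u_i-u_j)=t_it_j\,(w_i-w_j)\cdot(m_i-m_j).
\]
In both cases, then, $r$ is the rank function for a single plane.

Fix a completely regular placement $w$ in $\bR^2$ with distinct points. The infinitesimal isometries show that the rows for the edges within a set $X$, $|X|\geq2$, have rank at most $2|X|-3$. So independent graphs have $f(X)\geq3$ for all such $X$.

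Conversely, let $C$ be a minimal dependent set of edges, with vertex set $X$. Then $C$ is connected, and its row dependence $\omega$ has no zero entries and is unique up to a scalar. Let $m$ be an infinitesimal flex of $C$. Thus $m_i-m_j=\lambda_{ij}J(w_i-w_j)$ for $ij\in C$, where $J$ is a quarter turn and $\lambda_{ij}\in\bR$. For any $h\in(\bR^2)^V$ the rank is constant at the placements $(w_i+tJh_i)$ for small $t$, so $\omega$ extends to a smooth family $\omega(t)$ of row dependences there. Differentiating
\[
\sum_{ij\in C}\omega_{ij}(t)\,\bigl(w_i-w_j+tJ(h_i-h_j)\bigr)\cdot(m_i-m_j)=0
\]
at $t=0$ gives $\sum_{ij\in C}\omega_{ij}\lambda_{ij}(w_i-w_j)\cdot(h_i-h_j)=0$. Hence $(\omega_{ij}\lambda_{ij})$ is also a row dependence, so $\lambda$ is constant and $m$ is an infinitesimal isometry on $X$. It follows that $|C|-1=2|X|-3$, and so $f(X)\leq2$ in any graph containing $C$.

Thus a graph is independent exactly when $f(X)\geq3$ for all $X$ with $|X|\geq2$. Joining $n-2$ vertices to both ends of an edge shows that $r(K)=2n-3$, and Proposition \ref{p:rank} completes the proof.
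\end{proof}

\end{document}
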